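\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
\Large \textbf{Unpredictability of all bounded solutions and Poincar\'e chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent The bounded solution of $x_{n+1}=Ax_n+f(x_n)+\psi_n$ is known to inherit unpredictability from $\psi$ when the equation is contractive. We show that neither contraction nor uniqueness is needed. Suppose that the Lipschitz constant of $f$ does not exceed the least singular value of $zI-A$ on the unit circle, equality being allowed, and that the unpredictable perturbation is also negatively Poisson stable. Then every bounded solution is unpredictable, and any two of them differ by a trigonometric polynomial. For stable, normal, and planar matrices $A$, among others, we find the exact range of Lipschitz constants for which all bounded solutions are unpredictable, and prove that it includes its endpoint. Linear systems in the critical case are covered, and Poincar\'e chaos is established for a rotation driven by the logistic map.

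\vspace{0.2cm}

\noindent \textbf{Keywords:} Unpredictable solutions; Quasilinear systems; Critical case; Bohr--Neugebauer theorem; Poincar\'e chaos.

\vspace{0.6cm}

\section{Introduction}

A single trajectory can certify chaos. Akhmet and Fen \cite{AF16} showed that a Poisson stable point whose returns are followed by separations of a fixed size, called an unpredictable point, generates Poincar\'e chaos in the closure of its trajectory. In paper \cite{AF17} they carried the concept over to discrete equations. They proved that the bounded solution of $x_{n+1}=Ax_n+f(x_n)+\psi_n$ is unpredictable if $\psi$ is unpredictable, $f$ is bounded, and the Lipschitz constant of $f$ satisfies $\|A\|+L_f<1$. The critical case, a rotation driven by the logistic map, was examined there only by simulation. Similar theorems were later obtained for hyperbolic linear systems \cite{AFTZ}, relay perturbations \cite{FF22}, and asymptotically unpredictable perturbations \cite{FF24}. All of these studies rest on exponential estimates, which make the bounded solution unique. A step beyond uniqueness was recently made by Akhmet and Tilessov \cite{AT}, who showed that a bounded integral of a scalar unpredictable function is unpredictable.

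The model for a theory without uniqueness is the theorem of Bohr and Neugebauer \cite{BN}, by which \emph{every} bounded solution of a linear system with constant coefficients and an almost periodic perturbation is almost periodic. For nonlinear equations the classical methods lead to other conclusions. Strict frequency conditions single out one bounded solution \cite{Yak}. Monotonicity conditions were studied in \cite{Cher,Zh}, and the main theorem of \cite{Zh} yields at least one almost periodic solution. Likewise, a theorem of Shcherbakov (see \cite{BCD}) yields at least one Poisson stable solution.

In the present paper we prove a theorem of Bohr--Neugebauer type for unpredictable solutions of quasilinear equations, and determine how large the nonlinearity may be. The new part is the limiting value of the Lipschitz constant. There the exponential estimates are lost, the bounded solutions may form a continuum, and the available Lyapunov function may be neither strictly decreasing nor of constant sign. We overcome this by comparing the returns of the perturbation in the future with its returns in the past, and an example shows that both are needed. The theorem of \cite{AF17} is recovered as a special case, and the chaos simulated in that paper in the critical case is proved for suitable orbits of the logistic map.

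\section{Preliminaries} \label{sec_prelim}

The symbol $\|\cdot\|$ denotes the Euclidean norm on $\mathbb R^p$ or $\mathbb C^p$ and the corresponding operator norm. For a sequence $x=\{x_n\}$, $n\in\mathbb Z$, we write $\|x\|_\infty=\sup_n\|x_n\|$ and $\sigma^tx=\{x_{n+t}\}$. Convergence of sequences is termwise, that is, uniform on bounded intervals of integers. This topology is metrizable, and the sets $\{x:\|x\|_\infty\le R\}$ are compact in it.

\begin{definition}
A bounded sequence $\varphi$ is positively (negatively) Poisson stable if $\sigma^{t_k}\varphi\to\varphi$ for some integers $t_k\to+\infty$ ($t_k\to-\infty$).
\end{definition}

\begin{definition}[\cite{AF17}] \label{def_unp}
A bounded sequence $\varphi$ is unpredictable, with unpredictability constant $\epsilon_0>0$, if there are positive integers $\zeta_k\to\infty$ and $\eta_k\to\infty$ such that $\sigma^{\zeta_k}\varphi\to\varphi$ and $\|\varphi_{\zeta_k+\eta_k}-\varphi_{\eta_k}\|\ge\epsilon_0$ for all $k$.
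\end{definition}

An unpredictable sequence is positively Poisson stable. Poisson stability in both directions holds, for instance, for uniformly recurrent sequences and for almost all realizations of a bounded stationary process.

The object of our study is the equation
\begin{equation} \label{main}
x_{n+1}=Ax_n+f(x_n)+\psi_n,
\end{equation}
in which, as in \cite{AF17}, the real $p\times p$ matrix $A$ is nonsingular, $f:\mathbb R^p\to\mathbb R^p$ is continuous, and $\psi$ is bounded. We put $F(a)=Aa+f(a)$. A bounded solution is one that is defined and bounded on all of $\mathbb Z$. Two numbers are associated with the matrix:
\begin{eqnarray}
\delta(A)&=&\min\left\{\|(zI-A)v\|:\ z\in\mathbb C,\ |z|=1,\ v\in\mathbb C^p,\ \|v\|=1\right\}, \label{delta}\\
\ell(A)&=&\inf_d\,\max_n\frac{\|d_{n+1}-Ad_n\|}{\|d_n\|}, \label{ell}
\end{eqnarray}
where $d$ ranges over the periodic sequences of nonzero vectors in $\mathbb R^p$. For a stable matrix, these are the stability radii with respect to complex perturbations and real time-varying perturbations, respectively \cite{HP,Wirth}.

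We will refer to the conditions below.
\begin{enumerate}
\item[\bf (C1)] The function $f$ is bounded;
\item[\bf (C2)] The function $f$ is Lipschitz with a constant $L_f\ge0$;
\item[\bf (C3)] $L_f\le\delta(A)$;
\item[\bf (C4)] $L_f\le\ell(A)$, and the eigenvalues of $A$ lie either all inside or all outside the unit circle.
\end{enumerate}
Since $\delta(A)\ge1-\|A\|$, condition $(C3)$ holds whenever $\|A\|+L_f\le1$. It also holds for every linear equation, whatever the spectrum of $A$.

If $(C1)$ holds and $A$ has no eigenvalue on the unit circle, then (\ref{main}) has a bounded solution. Indeed, the Green's matrices $G_n$ of the linear part are summable. Hence the operator $x\mapsto\{\sum_jG_{n-j}[f(x_j)+\psi_j]\}$ maps a set $\{\|x\|_\infty\le R\}$ continuously into itself, and the Schauder--Tychonoff theorem applies. The spectral assumption is automatic under $(C4)$, and under $(C3)$ when $L_f>0$.

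The following observation will be used twice. Let $d_n\in\mathbb R^p$, $n\ge0$, be bounded and bounded away from zero. Then
\begin{equation} \label{closing}
\|d_{n+1}-Ad_n\|\le L\|d_n\|\ \textrm{ for all } n\ge0 \quad\Longrightarrow\quad \ell(A)\le L.
\end{equation}
To see this, choose $m<m'$ with $\|d_m-d_{m'}\|$ arbitrarily small and repeat $d_m,\ldots,d_{m'-1}$ periodically.

\begin{lemma} \label{lem_radii}
One has $\delta(A)\le\ell(A)$. Equality holds if $A$ is normal, if $A$ has an eigenvalue on the unit circle, or if $p=2$ and the eigenvalues of $A$ are real.
\end{lemma}

\noindent \textbf{Proof.} For a periodic $d$, Parseval's identity gives $\sum\|d_{n+1}-Ad_n\|^2\ge\delta(A)^2\sum\|d_n\|^2$, where the sums are over one period. This proves the inequality.

In the first two cases of equality, $\delta(A)=\big||\mu|-1\big|$ for an eigenvalue $\mu$. Let $v$ be a corresponding eigenvector, taken real if $\mu$ is real, and put $d_n=\mathrm{Re}\left((\mu/|\mu|)^nv\right)$. This sequence is bounded, and it is bounded away from zero because $\mathrm{Re}\,v$ and $\mathrm{Im}\,v$ are linearly independent when $\mu$ is not real. Moreover, $\|d_{n+1}-Ad_n\|=\delta(A)\|d_{n+1}\|$. Either $\delta(A)=0$, or $A$ is normal. In the latter case $\|d_n\|$ is constant, since $v\perp\bar v$ for nonreal $\mu$. Now (\ref{closing}) applies.

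In the third case, an orthogonal change of variables makes $A$ upper triangular, with diagonal entries $\mu_1,\mu_2$ and off-diagonal entry $b$. Let $s$ be the minimum of $\|(zI-A)v\|^2$ over $z=\pm1$ and $\|v\|=1$. On the unit circle, $a_j=|z-\mu_j|^2-s$ is an affine function of $\mathrm{Re}\,z$. It is nonnegative at $z=\pm1$, and hence everywhere. The Hermitian matrix $(zI-A)^*(zI-A)-sI$ has trace $a_1+a_2+b^2\ge0$ and determinant $a_1a_2-sb^2$. A product of two nonnegative affine functions on an interval is smallest at an endpoint, so the determinant is nonnegative as well. Thus the minimum in (\ref{delta}) is attained with $z=\pm1$ and a real $v$, and we can take $d_n=z^nv$ in (\ref{ell}). $\square$

\medskip

The next lemma provides a Lyapunov function for differences of solutions. Its ingredients are classical: spectral factorization, as in the frequency method \cite{Yak}, and extremal norms \cite{RS,Bar}.

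\begin{lemma} \label{lem_V}
Let $(C2)$ and one of $(C3)$, $(C4)$ hold. There exist a continuous function $V:\mathbb R^p\to\mathbb R$ with $V(0)=0$ and a norm $|\cdot|_*$ on $\mathbb R^p$ such that, for any two solutions $x,y$ of (\ref{main}):
\begin{enumerate}
\item[\bf (V1)] $V(x_n-y_n)$ is nonincreasing in $n$;
\item[\bf (V2)] If $x,y$ are bounded solutions and $V(x_n-y_n)$ is constant, then $|x_n-y_n|_*$ is constant.
\end{enumerate}
If all eigenvalues of $A$ lie inside the unit circle, one can take $V=|\cdot|_*$.
\end{lemma}

\noindent \textbf{Proof.} Assume $(C3)$ and write $\delta=\delta(A)$. The matrix Fej\'er--Riesz theorem \cite{Ros} states that a $p\times p$ matrix function $\Pi_0+z\Pi_1+\bar z\Pi_1^*$ which is positive semidefinite for $|z|=1$ equals $(zP-Q)^*(zP-Q)$ there, for some complex $p\times p$ matrices $P,Q$. We apply it to obtain
\begin{equation} \label{factor}
(zI-A)^*(zI-A)-\delta^2I=(zP-Q)^*(zP-Q),\qquad |z|=1.
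\end{equation}
Comparison of coefficients gives $P^*Q=A$ and $P^*P+Q^*Q=(1-\delta^2)I+A^*A$. In particular, $P$ and $Q$ are nonsingular. Put $V(a)=\|a\|^2-\|Pa\|^2$. Expanding the squares, we find for all $a,b\in\mathbb R^p$ that
\begin{equation} \label{identity}
V(b)-V(a)=\|b-Aa\|^2-\delta^2\|a\|^2-\|Pb-Qa\|^2.
\end{equation}
For $d=x-y$ we have $\|d_{n+1}-Ad_n\|=\|f(x_n)-f(y_n)\|\le\delta\|d_n\|$, and $(V1)$ follows. If $V(d_n)$ is constant, then (\ref{identity}) forces
\begin{equation} \label{rigid}
d_{n+1}=Bd_n,\qquad \|f(x_n)-f(y_n)\|=\delta\|d_n\|,
\end{equation}
where $B=P^{-1}Q$. A solution of $d_{n+1}=Bd_n$ which is bounded on $\mathbb Z$ lies in the span $E$ of the eigenvectors of $B$ with eigenvalues of modulus one. Extend an eigenbasis of $E$ to a basis of $\mathbb C^p$, and let $|a|_*$ be the largest modulus of a coordinate of $a$. Then $B$ is isometric on $E$, which proves $(V2)$.

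Now assume $(C4)$ and write $L=\ell(A)$. By Lemma \ref{lem_radii}, $L>0$. Let $\mathcal M$ consist of all products $(A+D_N)\cdots(A+D_1)$, where $N\ge1$ and the $D_j$ are real matrices with $\|D_j\|\le L$. Fix such a product, and put $\Phi(t)=(A+tD_N)\cdots(A+tD_1)$.

Suppose that $\Phi(t)v=zv$ for some $0\le t<1$, $|z|=1$, and $v\ne0$, with $v$ real if $z$ is real. Extend $D_j$ periodically in $j$. The solution of $d_{n+1}=(A+tD_{n+1})d_n$ with $d_0=\mathrm{Re}\,v$ satisfies $d_{kN}=\mathrm{Re}(z^kv)$ and $\|d_{n+1}\|\le(\|A\|+L)\|d_n\|$. It is therefore bounded and bounded away from zero, and (\ref{closing}) gives $L\le tL$, which is absurd. Hence the eigenvalues of $\Phi(t)$ do not meet the unit circle for $0\le t<1$. As $\Phi(0)=A^N$, all eigenvalues of all matrices in $\mathcal M$ have modulus at most one if the spectrum of $A$ is inside the circle, and at least one if it is outside.

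In the first case, $|\mathrm{tr}((A\pm D)\Phi)|\le p$ for $\Phi\in\mathcal M$ and $\|D\|\le L$. Thus $|\mathrm{tr}(D\Phi)|\le p$, and a suitable $D$ of rank one gives $\|\Phi\|\le p/L$. Consequently,
$$
|a|_*=\sup\left\{\|\Phi a\|:\ \Phi\in\mathcal M\cup\{I\}\right\}
$$
is a norm, and $|(A+D)a|_*\le|a|_*$ whenever $\|D\|\le L$. In the second case, the matrices $(A+D)^{-1}$ with $\|D\|\le L$ exist, and they fill a neighborhood of $A^{-1}$. The same trace argument bounds $\Phi^{-1}$, $\Phi\in\mathcal M$. Using $\Phi^{-1}$ in the definition of the norm, we get $|(A+D)a|_*\ge|a|_*$. By $(C2)$, $F(a)-F(b)=(A+D)(a-b)$ for some $D$ with $\|D\|\le L$. So we can take $V=|\cdot|_*$ in the first case and $V=-|\cdot|_*$ in the second.

Finally, if the spectrum of $A$ is inside the circle, then $(C3)$ implies $(C4)$ by Lemma \ref{lem_radii}. This gives the last assertion. $\square$

\section{Unpredictable solutions} \label{sec_main}

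Our main result is the following.

\begin{theorem} \label{thm_main}
Let $(C2)$ and one of $(C3)$, $(C4)$ hold. If $\psi$ is unpredictable with constant $\epsilon_0$ and negatively Poisson stable, then every bounded solution of (\ref{main}) is unpredictable. Any positive number less than $\overline\epsilon_0=\epsilon_0/(1+\|A\|+L_f)$ serves as its unpredictability constant.
\end{theorem}

\noindent \textbf{Proof.} We recall an elementary fact. If $U$ is an isometry of a compact metric space into itself, then each point $x$ is a limit of points $U^mx$ with $m\ge1$. Indeed, two iterates of $x$ can be found arbitrarily close to each other, and the smaller power of $U$ can be cancelled. In particular, $U$ is onto.

Take $V$ and $|\cdot|_*$ from Lemma \ref{lem_V}, and fix $R>0$. Let $K$ be the compact set of solutions with $\|x\|_\infty\le R$. Let $K^+\supseteq K$ be the set of solutions that are defined and bounded by $R$ on some half-line $n\ge n_0$. We suppose that $K^+$ is not empty. By $(V1)$, the limits
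$$
V_\pm(x,y)=\lim_{n\to\pm\infty}V(x_n-y_n)
$$
exist for $x,y\in K$, and $V_+(x,y)\le V_-(x,y)$. The limit $V_+$ is defined on $K^+$ as well. We call $x,y\in K$ a \emph{neutral pair} if $V(x_n-y_n)$ is constant, or equivalently $V_+(x,y)=V_-(x,y)$.

\medskip

\noindent \textit{Step 1: returns in the future.} In this step we use only that $\sigma^{\zeta_k}\psi\to\psi$ with $\zeta_k\to\infty$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and for $x\in K^+$ define
$$
(Sx)_n=\lim_{k\to\mathcal U}x_{n+\zeta_k},\qquad n\in\mathbb Z.
$$
Thus $Sx$ is the limit of a subsequence of $\sigma^{\zeta_k}x$; the ultrafilter merely makes the choice consistent for all $x$. Passing to the limit in (\ref{main}) shows that $Sx\in K$. Moreover,
\begin{equation} \label{Splus}
V\big((Sx)_n-(Sy)_n\big)=V_+(x,y),\qquad n\in\mathbb Z.
\end{equation}

Let $C_+\subseteq K$ be the closure of $S(K^+)$. By (\ref{Splus}) and the continuity of $V$, any two elements of $C_+$ form a neutral pair. By $(V2)$, the function $\varrho(x,y)=|x_0-y_0|_*$ satisfies
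\begin{equation} \label{isom}
\varrho(Sx,Sy)=\varrho(x,y)=\sup_n|x_n-y_n|_*\quad\textrm{for every neutral pair } x,y.
\end{equation}
Hence $(C_+,\varrho)$ is a compact metric space, and $S$ is an isometry of it into itself. It follows that $S(C_+)=C_+$, and so
\begin{equation} \label{partner}
\textrm{for each } x\in K^+ \textrm{ there is } y\in C_+ \textrm{ with } Sy=Sx.
\end{equation}

\noindent \textit{Step 2: returns in the past.} We use in addition that $\sigma^{-\xi_k}\psi\to\psi$ with $\xi_k\to\infty$, and prove that $K=C_+$. Define $T:K\to K$ by $(Tx)_n=\lim_{k\to\mathcal U}x_{n-\xi_k}$, and let $C_-$ be the closure of $T(K)$. Exactly as in Step 1,
\begin{equation} \label{Tminus}
V\big((Tx)_n-(Ty)_n\big)=V_-(x,y),\qquad n\in\mathbb Z.
\end{equation}
Also, all pairs in $C_-$ are neutral, $(C_-,\varrho)$ is a compact metric space, and $T$ preserves $\varrho$ on neutral pairs. Therefore $S:C_-\to C_+$ and $T:C_+\to C_-$ are isometric. Their composition maps $C_-$ isometrically into itself, and hence onto itself. In particular, $T(C_+)=C_-$.

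Let $x\in K$. We can now choose $y,y'\in C_+$ with $Sy=Sx$ and $Ty'=Tx$. By (\ref{Splus}) and (\ref{Tminus}), $V_+$ depends only on the images of its arguments under $S$, and $V_-$ only on their images under $T$. Since the pair $y',y$ is neutral,
$$
0=V_+(x,y)\le V_-(x,y)=V_-(y',y)=V_+(y',y)=V_+(y',x)\le V_-(y',x)=0.
$$
All terms are zero, so the pair $x,y$ is neutral. Then (\ref{isom}) gives $\sup_n|x_n-y_n|_*=\varrho(Sx,Sy)=0$. Thus $x=y\in C_+$.

\medskip

\noindent \textit{Step 3: separation.} Let $\zeta_k,\eta_k$ be the sequences of Definition \ref{def_unp} for $\psi$. We show, without using Step 2, that each $x\in C_+$ is unpredictable. Fix $0<\epsilon<\overline\epsilon_0$ and $j\in\mathbb N$. Choose $m\ge1$ with $\varrho(S^mx,x)<1/j$, and put $y=S^{m-1}x$. The closure $H$ of $\{\sigma^tx:t\ge0\}$ is invariant under forward shifts. Hence $S$ maps $H\cap K$ into itself, and $y\in H$. Since $Sy=S^mx$ is the limit of a subsequence of $\sigma^{\zeta_k}y$, there is $k\ge j$ such that
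$$
|y_{n+\zeta_k}-x_n|_*<2/j,\qquad |n|\le j.
$$
Both $x$ and $y$ solve (\ref{main}), so
$$
\psi_{\zeta_k+\eta_k}-\psi_{\eta_k}=\big(y_{\zeta_k+\eta_k+1}-x_{\eta_k+1}\big)-\big(F(y_{\zeta_k+\eta_k})-F(x_{\eta_k})\big).
$$
The left-hand side has norm at least $\epsilon_0$, and $F$ has Lipschitz constant $\|A\|+L_f$. As in \cite{AF17}, we conclude that $\|y_{\zeta_k+\eta'_j}-x_{\eta'_j}\|\ge\overline\epsilon_0$ for some $\eta'_j\in\{\eta_k,\eta_k+1\}$.

These estimates involve finitely many terms of $y$, and $y\in H$. We may therefore replace $y$ by a nearby sequence $\sigma^tx$, $t\ge0$. With $\zeta'_j=\zeta_k+t$, we get
$$
|x_{n+\zeta'_j}-x_n|_*<2/j\ \textrm{ for } |n|\le j,\qquad \|x_{\zeta'_j+\eta'_j}-x_{\eta'_j}\|\ge\epsilon.
$$
Both $\zeta'_j$ and $\eta'_j$ diverge to infinity, because $k\ge j$. So $x$ is unpredictable with constant $\epsilon$. Since $R$ is arbitrary, Steps 2 and 3 prove the theorem. $\square$

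\medskip

Step 2 was suggested by the notion of equivalent idempotents in the enveloping semigroup \cite{Ellis}, although it does not use that theory. The next theorem records what remains true for an arbitrary unpredictable perturbation.

\begin{theorem} \label{thm_onesided}
Let $(C2)$ and one of $(C3)$, $(C4)$ hold, and let $\psi$ be unpredictable.
\begin{enumerate}
\item[(a)] If $L_f=0$, then every bounded solution of (\ref{main}) is unpredictable.
\item[(b)] If some solution is bounded on a half-line $n\ge n_0$, then there is an unpredictable solution. When $L_f<\delta(A)$, it is the only bounded solution.
\item[(c)] If $(C1)$ holds and the eigenvalues of $A$ lie inside the unit circle, then for every solution $x$ there is an unpredictable solution $y$ such that $x_n-y_n\to0$ as $n\to+\infty$.
\end{enumerate}
\end{theorem}

\noindent \textbf{Proof.} (a) Differences of solutions satisfy $d_{n+1}=Ad_n$. Hence $(V1)$ and $(V2)$ hold with $V\equiv0$ and with the norm constructed after (\ref{rigid}), where $B$ is replaced by $A$. All pairs are now neutral. So (\ref{isom}) and (\ref{partner}) give $K=C_+$, and Step 3 applies.

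(b) For large $R$ the set $C_+$ is not empty, and its elements are unpredictable by Step 3. If $L_f<\delta(A)$ and $d$ is the difference of two bounded solutions, then (\ref{identity}) yields
$$
\big(\delta(A)^2-L_f^2\big)\|d_n\|^2\le V(d_n)-V(d_{n+1}).
$$
Thus $\sum\|d_n\|^2<\infty$ and $V(d_n)\to0$ as $n\to\pm\infty$. Summing over $\mathbb Z$, we get $d=0$.

(c) Every solution belongs to $K^+$ for some $R$, and we may take $V=|\cdot|_*$. For $y$ as in (\ref{partner}), formula (\ref{Splus}) gives $|x_n-y_n|_*\to V_+(x,y)=0$. By Step 3, $y$ is unpredictable. $\square$

\medskip

The inequality $\|A\|+L_f<1$ implies $L_f<\delta(A)$, so part (b) contains Theorem 3.1 of \cite{AF17}. Part (a) removes hyperbolicity from the unpredictability assertion of \cite{AFTZ} for discrete systems. Its case $p=1$, $A=1$ is the discrete counterpart of \cite{AT}.

Under $(C3)$, the set of bounded solutions can be described completely. The selection of the solution $\phi$ below follows Favard's minimax method \cite{LZ}.

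\begin{theorem} \label{thm_structure}
Let $(C2)$ and $(C3)$ hold, let $\psi$ be positively and negatively Poisson stable, and suppose that (\ref{main}) has a bounded solution. Then the bounded solutions form a convex set, and exactly one of them, $\phi$, has the least norm $\|\cdot\|_\infty$. The minimum in (\ref{delta}) is attained at only $m\le p$ points $z_1,\ldots,z_m$ of the unit circle, and every bounded solution has the form
\begin{equation} \label{form}
x_n=\phi_n+\sum_{j=1}^mz_j^nv_j,\qquad \textrm{where } \|(z_jI-A)v_j\|=\delta(A)\|v_j\|.
\end{equation}
Furthermore, $\sigma^{t_k}\psi\to\psi$ implies $\sigma^{t_k}\phi\to\phi$. If $\psi$ is almost periodic, then all bounded solutions are almost periodic.
\end{theorem}

\noindent \textbf{Proof.} Use the function $V$ constructed for $(C3)$. By Steps 1 and 2, any two bounded solutions $x,y$ form a neutral pair, so $d=x-y$ satisfies (\ref{rigid}). By (\ref{factor}), for $|z|=1$ the relation $Bv=zv$ is equivalent to $\|(zI-A)v\|=\delta(A)\|v\|$. Hence $m\le p$, and $d$ is a sum of the kind appearing in (\ref{form}).

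Let $0\le t\le1$ and $c=y_n+td_n$. Then
$$
\|f(c)-f(y_n)\|\le t\delta(A)\|d_n\|,\qquad \|f(x_n)-f(c)\|\le(1-t)\delta(A)\|d_n\|.
$$
By (\ref{rigid}), the triangle inequality becomes an equality here, which forces $f(c)=(1-t)f(y_n)+tf(x_n)$. So $y+td$ is a solution, and convexity is proved.

The least norm $R_0$ is attained by compactness. If it is attained at $x\ne y$, then $\inf_n\|d_n\|>0$ by $(V2)$. The parallelogram law gives $\|(x+y)/2\|_\infty^2\le R_0^2-\frac14\inf_n\|d_n\|^2$, a contradiction. Thus $\phi$ is unique. If $\sigma^{t_k}\psi\to\psi$, then each limit point of $\sigma^{t_k}\phi$ is a solution of norm at most $R_0$, and so equals $\phi$.

Let $\psi$ be almost periodic, and let $\Omega$ be the closure of its shifts. Every $\psi'\in\Omega$ is Poisson stable in both directions, and its shifts are dense in $\Omega$. Passing to limits of shifts, we see that all equations with perturbations $\psi'\in\Omega$ have bounded solutions, with the same least norm $R_0$. By compactness and uniqueness, the minimizer $\phi[\psi']$ depends continuously on $\psi'$. Hence $\phi_n=\phi[\sigma^n\psi]_0$ is a continuous function of $\sigma^n\psi\in\Omega$, and is almost periodic. By (\ref{form}), so is every bounded solution. $\square$

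\medskip

We now turn to the sharpness of the conditions. For $L\ge0$, let us say that the pair $(A,L)$ \emph{transmits unpredictability} if all bounded solutions of (\ref{main}) are unpredictable whenever $(C1)$ and $(C2)$ hold with $L_f\le L$ and $\psi$ is unpredictable and negatively Poisson stable.

\begin{theorem} \label{thm_exact}
If $L>\ell(A)$, then $(A,L)$ does not transmit unpredictability. Suppose that $A$ belongs to one of the following classes:
\begin{enumerate}
\item[(i)] matrices whose eigenvalues lie all inside, or all outside, the unit circle;
\item[(ii)] matrices with an eigenvalue on the unit circle;
\item[(iii)] normal matrices;
\item[(iv)] matrices of order $p\le2$.
\end{enumerate}
Then $(A,L)$ transmits unpredictability if and only if $L\le\ell(A)$.
\end{theorem}

\noindent \textbf{Proof.} Let $L\le\ell(A)$. In class (i) condition $(C4)$ holds, and in classes (ii) and (iii) condition $(C3)$ holds by Lemma \ref{lem_radii}. A matrix of order two either has real eigenvalues, so that the same lemma applies, or belongs to (i) or (ii). A matrix of order one is normal. Theorem \ref{thm_main} thus gives sufficiency.

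Let $L>\ell(A)$, with $A$ arbitrary. There is an $N$-periodic sequence $d$ of nonzero vectors such that $w_n=d_{n+1}-Ad_n$ satisfies $\|w_n\|<L\|d_n\|$. Choose $0<\kappa<1$ with $\|w_n\|+\kappa\|d_{n+1}\|\le L\|d_n\|$ for all $n$, and put $\beta(t)=\kappa\min\{t,1-t\}$. The map $t\mapsto t-\beta(t)$ is a homeomorphism of $[0,1]$. Its orbit $t_n$, $n\in\mathbb Z$, with $t_0=1/2$ tends to zero as $n\to+\infty$.

Take $2N$ points $c_{j,i}\in\mathbb R^p$, where $j\in\mathbb Z/N\mathbb Z$ and $i\in\{0,1\}$, and define $f$ on $2N$ segments by
$$
f(c_{j,i}+td_j)=tw_j-\beta(t)d_{j+1},\qquad 0\le t\le1.
$$
On each segment $f$ has Lipschitz constant at most $L$. The same is true on their union if the points $c_{j,i}$ are far enough apart. By Kirszbraun's theorem \cite{Kir}, $f$ extends to $\mathbb R^p$ with the same constant. Composing the extension with the projection onto a large ball, we also obtain $(C1)$.

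Let $s$ be a sequence of zeros and ones in which every finite word occurs starting at arbitrarily large positive and negative multiples of $N$. Put
$$
y_n=c_{n,s_n},\qquad \psi_n=y_{n+1}-Ay_n.
$$
The term $\psi_n$ depends only on $s_n$, $s_{n+1}$, and $n$ modulo $N$, so $\psi$ is negatively Poisson stable. For each $k$ there is a multiple $\zeta_k\ge k$ of $N$ such that $s_{n+\zeta_k}=s_n$ for $|n|\le k$, while $s_{k+1+\zeta_k}\ne s_{k+1}$. Then $\sigma^{\zeta_k}\psi\to\psi$ and $\|\psi_{\zeta_k+k}-\psi_k\|=\|c_{k+1,1}-c_{k+1,0}\|$. Hence $\psi$ is unpredictable.

The bounded sequence $x_n=y_n+t_nd_n$ is a solution, since
$$
Ax_n+f(x_n)+\psi_n=y_{n+1}+\big(t_n-\beta(t_n)\big)d_{n+1}=x_{n+1}.
$$
As $n\to+\infty$, it approaches the finite set $\{c_{j,i}\}$, which does not contain $x_0$. Therefore $x$ is not even positively Poisson stable. $\square$

\section{Examples} \label{sec_examples}

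In this section $\chi(t)=\max\{-1,\min\{t,1\}\}$. The first example shows that uniqueness can fail under the conditions of Theorem \ref{thm_main}. Consider equation (\ref{main}) with
$$
A=\begin{pmatrix}1/2&3/4\\0&3/2\end{pmatrix},\qquad v=\begin{pmatrix}2\\1\end{pmatrix},\qquad f(a)=\chi\Big(\frac{v^Ta}{5}\Big)(I-A)v.
$$
The matrix is a nonnormal saddle. The singular values of $I-A$ are $1$ and $1/4$, and $\|(I-A)v\|=\|v\|/4$. Thus $L_f=1/4$. On the unit circle, the matrix $(zI-A)^*(zI-A)-I/16$ has positive trace and determinant
$$
\Big(\big|z-\tfrac12\big|^2-\tfrac1{16}\Big)\Big(\big|z-\tfrac32\big|^2-\tfrac1{16}\Big)-\tfrac9{256},
$$
which vanishes at $z=1$ and is positive elsewhere. Hence $\delta(A)=\ell(A)=L_f$.

For every unpredictable and negatively Poisson stable $\psi$, bounded solutions exist and all of them are unpredictable. By Theorem \ref{thm_structure}, they are the sequences $\phi_n+\theta v$, where $\theta$ ranges over an interval. This interval need not be a point. Indeed, take $s$ as in the proof of Theorem \ref{thm_exact} with $N=1$, and put $y_n=(s_n,0)^T$ and $\psi_n=y_{n+1}-F(y_n)$. The argument given there shows that $\psi$ has the required properties, and $y_n+\theta v$ is a solution whenever $|\theta|\le1/2$.

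The second example shows that negative Poisson stability cannot be omitted from Theorem \ref{thm_main}. Consider the scalar equation
$$
x_{n+1}=\frac{x_n}{2}+\frac{\chi(x_n)}{2}+\psi_n,
$$
for which $\|A\|+L_f=1$. Let $s$ be a sequence of zeros and ones that vanishes for $n\le0$ and contains every finite word at arbitrarily large positions. Put $y_n=3s_n$ and $\psi_n=y_{n+1}-F(y_n)$. As before, $\psi$ is unpredictable. Since $\psi_n=0$ for $n<0$ and $F(1)=1$, there is a solution with $x_n=1$ for $n\le0$. The distance $|x_n-y_n|\le1$ never increases, and it is halved each time $y_n=3$. So $x$ is bounded and approaches the set $\{0,3\}$, while $x_0=1$. This solution is not unpredictable.

\section{Poincar\'e chaos in the critical case} \label{sec_critical}

Let $g(u)=\lambda u(1-u)$, and let $u_n\in[0,1]$, $n\in\mathbb Z$, be an orbit of $g$. We consider the system
\begin{equation} \label{rotation}
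\begin{array}{l}
x_{n+1}=\cos(\omega)x_n+\sin(\omega)y_n+\mu u_n,\\
y_{n+1}=-\sin(\omega)x_n+\cos(\omega)y_n+\mu u_n,
\end{array}
\end{equation}
which was simulated in \cite{AF17} with $\lambda=3.86$, $\omega=\pi/7$, and $\mu=0.001$. The distance between two of its solutions is constant. Hence Theorem \ref{thm_onesided}(a) gives an alternative: if $u$ is unpredictable and $\mu\ne0$, then either all solutions are unbounded or all are unpredictable. We prove that the second possibility occurs.

\begin{theorem} \label{thm_rotation}
Let $3.7\le\lambda\le4$ and $\omega\notin2\pi\mathbb Z$. There exist an unpredictable orbit $u$ of $g$ and a number $C$ such that, for each $\mu\ne0$, every solution of (\ref{rotation}) is unpredictable. Moreover, it remains for all $n\in\mathbb Z$ within distance $C|\mu|$ of the solution of the unperturbed system with the same value at $n=0$.
\end{theorem}

\noindent \textbf{Proof.} For $X_n=x_n+iy_n$, the system reads
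$$
e^{i\omega(n+1)}X_{n+1}-e^{i\omega n}X_n=\mu(1+i)e^{i\omega(n+1)}u_n.
$$
It is therefore enough to find an unpredictable orbit for which the sums of $e^{i\omega n}u_n$ over finite intervals are uniformly bounded. Since $e^{i\omega}\ne1$, we may replace $u_n$ in these sums by $v_n=u_n-q$, where $q=1-1/\lambda$ is a fixed point of $g$.

Call an orbit an \emph{excursion} if it avoids $1/2$, equals $q$ for all large $n$, and tends to $q$ as $n\to-\infty$. Because $|g'(q)|=\lambda-2>1$, the convergence is geometric, and $v$ is summable.

An excursion with $u_0=1/\lambda$ exists. Indeed, $g(1/\lambda)=q$. Let $h$ be the decreasing inverse branch of $g$. The inequality $\lambda^3(4-\lambda)<16$ means that $g(\lambda/4)<1/\lambda$, so $h$ maps $[1/\lambda,\lambda/4)$ into $(1/2,\lambda/4)$. As $h^2$ is increasing, the points $h^n(1/\lambda)$ converge to a fixed point or a $2$-cycle of $g$ in $[1/2,1]$. The only $2$-cycle contains the point
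$$
\frac{\lambda+1-\sqrt{(\lambda-3)(\lambda+1)}}{2\lambda}<\frac12.
$$
Hence the limit is $q$, and we can take $u_{-n}=h^n(1/\lambda)$.

Next, we glue copies of an excursion $u$. Let $u_n=q$ for $n\ge m$. The inverse branches of $g$ along $u$ are smooth near the points of $u$, and for large negative $n$ they coincide with $h$, which is a contraction near $q$. Consequently, each $a$ close to $q$ is the endpoint $w_m=a$ of a backward orbit $w_n$, $n\le m$, that avoids $1/2$ and satisfies
$$
\sum_{n\le m}|w_n-u_n|\le C_u|a-q|,
$$
where $C_u$ does not depend on $a$. Given $r\ge2$ and a large integer $t$, put $\widetilde u_n=u_{n-(r-1)t}$ for $n\ge m+(r-2)t$. Then, successively for $j=r-2,\ldots,0$, take the backward orbit $w$ with $a=\widetilde u_{m+jt}$, and put $\widetilde u_n=w_{n-jt}$ for $m+(j-1)t\le n\le m+jt$; when $j=0$, do this for all $n\le m$. By induction, all endpoints $a$ tend to $q$ as $t\to\infty$. Thus $\widetilde u$ is an excursion for large $t$, and $\widetilde v=\widetilde u-q$ satisfies
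\begin{equation} \label{glue}
\sum_{n\in\mathbb Z}\Big|\widetilde v_n-\sum_{j=0}^{r-1}v_{n-jt}\Big|\to0\quad\textrm{as } t\to\infty.
\end{equation}

Fix $r\ge2$ with $|e^{i\omega r}-1|<|e^{i\omega}-1|/2$. Then the inequality
\begin{equation} \label{cancel}
\Big|\sum_{j=0}^{r-1}e^{i\omega jt}\Big|<\frac12
\end{equation}
holds for $t=1$. It also holds for arbitrarily large integers $t$, since $e^{i\omega t}$ returns arbitrarily close to $e^{i\omega}$.

Let $\gamma_k=2^{-k}/20$, and let $u^0$ be the excursion with $u^0_0=1/\lambda$. We obtain $u^{k+1}$ from $u^k$ by gluing with $t=t_k$, and write $v^k=u^k-q$. Here $t_k$ satisfies (\ref{cancel}) and is so large that the sum in (\ref{glue}) is at most $\gamma_k$, that $\sum_{|n|\ge t_k/2}|v^k_n|\le\gamma_k$, and that $t_k\ge2rt_{k-1}$ when $k\ge1$. Then
\begin{equation} \label{copies}
|v^{k+1}_{n+jt_k}-v^k_n|\le2\gamma_k\quad(|n|\le t_k/2,\ 0\le j<r),\qquad |v^{k+1}_{rt_k}|\le2\gamma_k.
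\end{equation}
The case $j=0$ shows that $u^k$ converges to an orbit $u=q+v$, with $|v_n-v^k_n|\le4\gamma_k$ for $|n|\le t_k/2$. In particular, $|v_0|\ge1-2/\lambda-1/5>0$. Since $rt_k\le t_{k+1}/2$, it follows from (\ref{copies}) that
$$
v_{n+t_k}\to v_n\ \textrm{ for each } n,\qquad v_{(r-1)t_k}\to v_0,\qquad v_{rt_k}\to0.
$$
So $u$ is unpredictable, with $\zeta_k=t_k$ and $\eta_k=(r-1)t_k$ for large $k$.

It remains to bound the sums. Put
$$
\Sigma_k=\Big|\sum_{n\in\mathbb Z}e^{i\omega n}v^k_n\Big|,\qquad M_k=\sup_{N\in\mathbb Z}\Big|\sum_{n\le N}e^{i\omega n}v^k_n\Big|.
$$
By (\ref{cancel}), $\Sigma_{k+1}\le\Sigma_k/2+\gamma_k$, and hence $\sum_k\Sigma_k<\infty$. For a given $N$, at most one index $j$ satisfies $|N-jt_k|<t_k/2$. The corresponding copy of $v^k$ contributes at most $M_k$ to the partial sum for $v^{k+1}$, and each other copy contributes at most $\Sigma_k+\gamma_k$. Therefore
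$$
M_{k+1}\le M_k+r(\Sigma_k+\gamma_k)+\gamma_k,
$$
and $M=\sup_kM_k$ is finite. Letting $k\to\infty$, we find that the sum of $e^{i\omega n}v_n$ over any finite interval has modulus at most $2M$. $\square$

\medskip

For $\omega=\pi/7$, the theorem places Poincar\'e chaos within distance $C|\mu|$ of each $14$-periodic orbit of the rotation. It makes no claim about the particular logistic orbit with $u_0=0.4$ that was used in the simulation of \cite{AF17}.

\section{Conclusion}

Unpredictable solutions of discrete equations were first obtained in \cite{AF17} as a consequence of contraction. We have shown that, for perturbations which recur in both directions of time, all bounded solutions remain unpredictable when contraction and uniqueness are lost, as long as $L_f\le\delta(A)$. For the classes of matrices in Theorem \ref{thm_exact}, which include all stable matrices, the exact condition is $L_f\le\ell(A)$. Negative Poisson stability is indispensable in general at the limiting value, but it is not needed for linear systems, even in the critical case. One range is left undecided here, namely $\delta(A)<L_f\le\ell(A)$ for nonnormal matrices of order at least three with eigenvalues on both sides of the unit circle. The proof of Theorem \ref{thm_main} uses $(C3)$ and $(C4)$ only through $(V1)$ and $(V2)$, so it applies to any equation with a Lipschitz right-hand side for which these two properties can be verified.

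\end{document}
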